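\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title{A short proof of the combinatorial classification\\ of quantum lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\Ztwo}{\Z_{(2)}}
\newcommand{\m}{\overline m}
\newcommand{\ind}[2]{\langle #1, #2 \rangle}

\newcounter{thmcounter}
\numberwithin{thmcounter}{section}
\newtheorem{theorem}[thmcounter]{Theorem}
\newtheorem{definition}[thmcounter]{Definition}
\newtheorem{lemma}[thmcounter]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Jensen, Klausen, and Rasmussen determined, for each $r>2$, the least dimension in which a quantum lens space with primary parameter $r$ depends on its weights. We give a short and elementary proof of their theorem. One telescoping identity replaces the path-counting matrices by a single matrix of binomial coefficients that does not involve the weights, and the theorem is read off from the denominators of its entries.
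\end{abstract}

\section{Introduction}

Hong and Szyma\'nski \cite{HS} realised the \emph{quantum lens space} $C(L_q(r;\m))$, where $r>2$ and the weights $\m=(m_1,\dots,m_n)$ are prime to $r$, as the $C^*$-algebra of a finite graph. The adjacency matrix of this graph counts certain paths, and for $n\leq 3$ it is the same for all weights. One is led to ask how large $n$ has to be before the weights affect the algebra.

Eilers, Restorff, Ruiz, and S\o rensen \cite{ERRS} turned this into a problem about row and column operations on integer matrices and solved it for $n=4$. Following computer experiments by Eilers, the complete answer was proved by Jensen, Klausen, and Rasmussen \cite{JKR}. If $p$ is the least odd prime factor of $r$, the weights first matter at $n=p+1$ when $4\nmid r$, and at $n=\min\{6,p+1\}$ when $4\mid r$. Their proof evaluates the path counts modulo prime powers by a long induction using Faulhaber's formula. The case $4\mid r$ takes three further path counts and a final check that a certain linear system has no solution. Later work treats weights not prime to $r$ \cite{GZ} and equivariant isomorphism \cite{EZ}, but we know of no other proof of the theorem.

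The proof given here evaluates no path count beyond the obvious ones on the diagonal and just above it. We label the vertices of the graph by polynomials so that each label is the sum of the labels of its successors. This relates every adjacency matrix to one fixed matrix $T$, and the weights survive only as the diagonals of two triangular matrices $U,V$ satisfying $UT=TV$.

The labels are suggested by $K$-theory, though none is used. The $K$-group of a classical lens space is $\Z[x]/(x^r-1,\prod_i(1-x^{m_i}))$, see \cite[Corollary 2.7.6]{Atiyah}. For quantum lens spaces with equal weights this ring appears in Crisp \cite[Remark 2.14]{Crisp}, and $rT$ is, up to signs and indexing, the matrix in the Gysin sequence of Arici, Brain, and Landi \cite{ABL}. Our rule for the labels is the Cuntz--Krieger relation, expanded along paths as is usual when identifying these algebras (see \cite{GZ}). From \cite{JKR} we take the idea of testing a corner entry at an odd prime, and the example $(1,1,-1,1,1,1)$, but we rely on none of its results. Statement numbers from \cite{JKR} refer to the arXiv version.

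Section 2 contains the definitions. Section 3 makes the reduction to $T$ and deals with all primes except $2$ when $4\mid r$, and Section 4 deals with that case. The main result is Theorem \ref{main}. After proving it we note, as a by-product, that the complete classification conjectured in \cite{JKR} for $4\nmid r$ holds precisely when $r$ is squarefree (Theorem \ref{conj}).

\section{Preliminaries}

\subsection{Notation}
We fix $r>2$ and $n\geq 2$ (for $n=1$ there is nothing to classify) and put $d=n-1$. Weights are integers prime to $r$. For a prime $p$, the ring of fractions with denominator prime to $p$ is $\Zp$, and a congruence modulo $k$ in this ring means congruence modulo $k\Zp$.

The entries of a matrix $A$ are written $A\ind ij$. \emph{Triangular} always means upper triangular, and \emph{unitriangular} means triangular with ones on the diagonal. The $d\times d$ matrix units are $E_{ij}$, and $N=\sum_{i<d}E_{i,i+1}$.

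\subsection{The graph}
\begin{definition}
The graph of $\m$ has vertices $g_{s,t}$, for $1\leq s\leq n$ and $t\in\Z/r\Z$, and an edge $g_{s,t}\to g_{s',t+m_s}$ for each $s'\geq s$. We call $s$ the level of $g_{s,t}$, and we call $g_{s,0}$ a $0$-vertex. A path of positive length is \emph{legal} if it begins and ends at $0$-vertices and meets none in between. The $n\times n$ matrix $A_{\m}$ has as its entry $\ind ij$ the number of legal paths from $g_{i,0}$ to $g_{j,0}$.
\end{definition}

Each level is a single cycle of length $r$, and the level never decreases along an edge. Hence every cycle contains a $0$-vertex, and $A_{\m}$ is unitriangular. Also $A_{\m}\ind i{i+1}=r$, because a legal path from $g_{i,0}$ to $g_{i+1,0}$ is determined by the vertex at which it leaves level $i$, and all $r$ vertices occur.

\subsection{Equivalence classes}
\begin{definition}
We write $A_{\m}\sim A_{\m'}$ if $U(A_{\m}-I)=(A_{\m'}-I)V$ for some unitriangular integer matrices $U,V$. The number of classes obtained as $\m$ varies is $\varphi_r(n)$, and $\widetilde\varphi(r)$ is the least $n$ with $\varphi_r(n)>1$.
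\end{definition}

By \cite[Theorem 7.1]{ERRS}, $A_{\m}\sim A_{\m'}$ holds if and only if $C(L_q(r;\m))$ and $C(L_q(r;\m'))$ are stably isomorphic, and by \cite[Section 14]{ERRS2} they are then isomorphic. These facts serve only to interpret the results.

The first column and the last row of $A_{\m}-I$ are zero. Deleting them leaves a triangular $d\times d$ matrix $C_{\m}$ with every diagonal entry equal to $r$. The last row and column of $U$ and the first row and column of $V$ do not affect the equation in the definition. So $A_{\m}\sim A_{\m'}$ if and only if
\begin{equation}\label{equiv}
UC_{\m}=C_{\m'}V
\end{equation}
has a solution in unitriangular $d\times d$ integer matrices. This can be tested one prime at a time.

\begin{lemma}\label{local}
We have $A_{\m}\sim A_{\m'}$ if and only if \eqref{equiv} has a unitriangular solution over $\Zp$ for every prime $p\mid r$.
\end{lemma}
\begin{proof}
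Only sufficiency needs proof. Consider the integers $k$ for which \eqref{equiv} has a triangular integer solution with all diagonal entries of $U$ and $V$ equal to $k$. They form an ideal, as the equation is linear. The ideal contains $r^d=\det C_{\m'}$, by taking $U=r^dI$ and $V=r^dC_{\m'}^{-1}C_{\m}$. For each $p\mid r$ it contains an integer prime to $p$, by clearing denominators in a solution over $\Zp$. Hence it contains $1$.
\end{proof}

\section{The general case}

We compare all the matrices $C_{\m}$ with the rational unitriangular matrix
\[
T=\sum_{k=0}^{d-1}b_kN^k,\qquad\text{where}\quad b_k=\frac1r\binom r{k+1}=\frac1{k+1}\binom{r-1}k .
\]
The next lemma is the key step.

\begin{lemma}\label{key}
There are triangular integer matrices $W$ and $X$, both with $k$th diagonal entry $(-1)^km_1\cdots m_k$, such that $C_{\m}W=rXT$.
\end{lemma}
\begin{proof}
Let $R=\Z[y]/(y^n)$ and let $x=1+y$, a unit of $R$. Put
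\[
w_s=\prod_{i<s}(1-x^{m_i}),\qquad z_s=w_s-w_{s+1}=x^{m_s}w_s .
\]
Since $1-x^{m_i}\equiv-m_iy \pmod{y^2}$, we have $w_{n+1}=0$, and the equations $z_{j+1}=\sum_{k=1}^dW\ind jk y^k$, for $1\leq j\leq d$, define a triangular matrix $W$ with the stated diagonal.

Give the vertex $g_{s,t}$ the label $x^tz_s\in R/(x^r-1)$. The labels of its successors have the telescoping sum
\[
x^{t+m_s}(z_s+\dots+z_n)=x^{t+m_s}w_s=x^tz_s ,
\]
which is its own label. Expand the label of $g_{i,0}$ by this rule, and keep expanding every term that does not belong to a $0$-vertex. The process stops because every cycle contains a $0$-vertex, and it leaves one term for each legal path from $g_{i,0}$. Thus $z_i\equiv\sum_jA_{\m}\ind ij z_j$ modulo $x^r-1$. Cancelling $z_i$ gives
\[
\sum_{j=1}^d C_{\m}\ind ij\, z_{j+1}\in(x^r-1)R\qquad(1\leq i\leq d).
\]
The coefficients of $y,\dots,y^d$ in this element form row $i$ of $C_{\m}W$. The ideal $(x^r-1)R$ is spanned over $\Z$ by the elements $y^{l-1}((1+y)^r-1)$, $1\leq l\leq d$, whose coefficients form the rows of $rT$. So $C_{\m}W=X(rT)$ for an integer matrix $X$. Finally, $C_{\m}$ and $rT$ are triangular with the same nonzero diagonal, so $X$ is triangular with the same diagonal as $W$.
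\end{proof}

\begin{definition}
A vector $c\in\Zp^d$ is \emph{$p$-realisable} if $UT=TV$ for some triangular matrices $U,V$ over $\Zp$ that both have diagonal $c$.
\end{definition}

\begin{theorem}\label{criterion}
Given $\m$ and $\m'$, let $c_k=(m_1\cdots m_k)/(m_1'\cdots m_k')$ for $1\leq k\leq d$. Then $A_{\m}\sim A_{\m'}$ if and only if $c$ is $p$-realisable for every prime $p\mid r$.
\end{theorem}
\begin{proof}
Take $W,X$ and $W',X'$ from Lemma \ref{key} for $\m$ and $\m'$. They are invertible over $\Zp$ when $p\mid r$, and \eqref{equiv} becomes
\[
(X'^{-1}UX)\,T=T\,(W'^{-1}VW).
\]
As $U$ and $V$ run through the unitriangular matrices over $\Zp$, the two bracketed matrices run through the triangular matrices over $\Zp$ with diagonal $c$. Now apply Lemma \ref{local}.
\end{proof}

We have no further need of the graph. To produce realisable vectors we use the following observation.

\begin{lemma}\label{solve}
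Let $S$ be triangular over $\Zp$ with all diagonal entries equal to $e\neq0$, and let $c_k\equiv1\pmod e$ for all $k$. Then $US=SV$ for some triangular $U,V$ over $\Zp$ with diagonal $c$.
\end{lemma}
\begin{proof}
Take $U=I+SD$ and $V=I+DS$, where $D$ is the diagonal matrix with entries $(c_k-1)/e$.
\end{proof}

\begin{theorem}\label{general}
Let $p\mid r$ be prime and let $c_1,\dots,c_d$ be units of $\Zp$.
\begin{enumerate}
\item[(a)] If $n\leq p$, or if $p=2$ and $4\nmid r$, then $c$ is $p$-realisable.
\item[(b)] If $c$ is $p$-realisable, then $c_i\equiv c_{i+p-1}\pmod p$ for $1\leq i\leq n-p$.
\end{enumerate}
\end{theorem}
\begin{proof}
The numbers $b_0,\dots,b_{p-2}$ lie in $\Zp$, while $pb_{p-1}=\binom{r-1}{p-1}$ is prime to $p$ because $r-1,\dots,r-p+1$ are.

(a) If $n\leq p$, then $T$ has entries in $\Zp$, and Lemma \ref{solve} applies with $S=T$. If $p=2$ and $4\nmid r$, then every unit of $\Ztwo$ is $1$ modulo $r$, and the lemma applies with $S=rT$.

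(b) The entry $\ind i{i+p-1}$ of $UT-TV=0$ is $(c_i-c_{i+p-1})b_{p-1}$ plus a $\Zp$-linear combination of $b_0,\dots,b_{p-2}$. Hence $(c_i-c_{i+p-1})b_{p-1}\in\Zp$, and the congruence follows.
\end{proof}

\section{The case of multiples of four}

In this section $4\mid r$, we work over $\Ztwo$, and $c_1,\dots,c_d$ are units of $\Ztwo$. Put $a=r-1$. Then
\begin{equation}\label{coeffs}
b_0=1,\qquad 4b_1=2a,\qquad b_2,b_4\in\Ztwo,\qquad 4b_3=\tbinom a3 ,
\end{equation}
and both $a$ and $\binom a3$ are odd, as $a\equiv3\pmod4$.

\begin{theorem}\label{five}
If $n\leq5$, then $c$ is $2$-realisable.
\end{theorem}
\begin{proof}
We may assume $d=4$, since for smaller $d$ we can extend $c$ by ones and then pass to upper left corners. Put $Q=I-b_2N^2$ and $S=2I+aN$. As $N^3=E_{14}$ and $N^4=0$,
\[
M:=4TQ=2S+\gamma E_{14},\qquad\text{where }\gamma=4b_3-2ab_2\in\Ztwo .
\]
Lemma \ref{solve} gives triangular $U_0,V_0$ with diagonal $c$ and $U_0S=SV_0$. We have
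\[
U_0M-MV_0=\gamma(c_1-c_4)E_{14},\qquad E_{13}M-ME_{13}=2aE_{14}.
\]
Since $c_4-c_1$ is even, $\lambda=\gamma(c_4-c_1)/(2a)$ lies in $\Ztwo$. The matrices $U=U_0+\lambda E_{13}$ and $V=V_0+\lambda E_{13}$ satisfy $UM=MV$, that is, $UT=T(QVQ^{-1})$. Both $U$ and $QVQ^{-1}$ are triangular over $\Ztwo$ with diagonal $c$.
\end{proof}

One more row and column produce an obstruction.

\begin{theorem}\label{six}
If $n\geq6$ and $c$ is $2$-realisable, then $c_2\equiv c_4\pmod4$.
\end{theorem}
\begin{proof}
Write $u_i=U\ind i{i+1}$ and $v_i=V\ind i{i+1}$, and compare entries in $U(4T)=(4T)V$ using \eqref{coeffs}:
\begin{align*}
\ind i{i+1}:&\qquad 2ac_i+4u_i=4v_i+2ac_{i+1},\\
\ind i{i+2}:&\qquad 2au_i\equiv2av_{i+1}\pmod4,\\
\ind 15:&\qquad \tbinom a3u_1\equiv\tbinom a3v_4\pmod2 .
\end{align*}
The last two lines give $u_2\equiv v_3$ and $u_3\equiv v_4\equiv u_1\equiv v_2$ modulo $2$. Adding the first line for $i=2$ and $i=3$, we get
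\[
a(c_4-c_2)=2(u_2-v_3)+2(u_3-v_2)\equiv0\pmod4 .\qedhere
\]
\end{proof}

\section{Concluding remarks}

We can now prove the theorem of Jensen, Klausen, and Rasmussen \cite[Theorem 5.1]{JKR}.

\begin{theorem}\label{main}
Let $r>2$, and let $p$ be the least odd prime factor of $r$, with $p=\infty$ if there is none. Then
\[
\widetilde\varphi(r)=\begin{cases}p+1,&4\nmid r,\\ \min\{6,p+1\},&4\mid r.\end{cases}
\]
Moreover, $\varphi_r(n)>1$ for all $n\geq\widetilde\varphi(r)$.
\end{theorem}
\begin{proof}
Denote the right-hand side by $s$. If $n<s$, then by Theorems \ref{general}(a) and \ref{five} every vector of units is realisable at every prime factor of $r$. So $\varphi_r(n)=1$ by Theorem \ref{criterion}.

If $n\geq s$, take $\m=(1,1,-1,1,\dots,1)$ and $\m'=(1,\dots,1)$, so that $c=(1,1,-1,\dots,-1)$. When $n\geq p+1$ we have $c_1\not\equiv c_p\pmod p$. Otherwise $4\mid r$ and $n\geq6$, and we have $c_2\not\equiv c_4\pmod4$. By Theorem \ref{general}(b) or Theorem \ref{six}, respectively, $c$ fails to be realisable at a prime factor of $r$. Hence $A_{\m}\not\sim A_{\m'}$.
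\end{proof}

This completes the proof, and the rest of the section is a by-product. Theorems \ref{criterion} and \ref{general}(b) show that $A_{\m}\sim A_{\m'}$ implies
\begin{equation}\label{windows}
m_{i+1}\cdots m_{i+p-1}\equiv m'_{i+1}\cdots m'_{i+p-1}\pmod p\qquad(1\leq i\leq n-p)
\end{equation}
for every odd prime $p\mid r$. These products can be prescribed freely, by choosing the weights one after another and using the Chinese Remainder Theorem. So we also recover the bound $\varphi_r(n)\geq\prod_p\lceil(p-1)^{n-p}\rceil$ of \cite[Theorem 3.9]{JKR}. Conjectures 5.2 and 5.3 of \cite{JKR} assert that for $4\nmid r$ the congruences \eqref{windows} are sufficient or, equivalently, that this bound is attained.

\begin{theorem}\label{conj}
If $r$ is squarefree, the congruences \eqref{windows} imply $A_{\m}\sim A_{\m'}$. If $r$ is divisible by the square of an odd prime and $d>(r-1)^2$, they do not.
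\end{theorem}
\begin{proof}
The $p$-realisable vectors form a $\Zp$-module $L$. It contains $r\Zp^d$, by Lemma \ref{solve} with $S=rT$.

Let $r$ be squarefree and $p\mid r$, so that $p\Zp^d\subseteq L$. For $h$ prime to $r$, the relabelling $t\mapsto ht$ shows that the weights $(h,\dots,h)$ and $(1,\dots,1)$ have the same matrix (as in \cite[Lemma 2.15]{JKR}). Hence $(h,h^2,\dots,h^d)\in L$. By Vandermonde's determinant these vectors span, modulo $p$, all vectors of period $p-1$. The vector $c$ of Theorem \ref{criterion} has period $p-1$ modulo $p$, by \eqref{windows} if $p$ is odd and trivially if $p=2$. So $c\in L$.

Now let $p^2\mid r$ and suppose that \eqref{windows} is sufficient. Take $\m'=(1,\dots,1)$, and let the $m_i$ vary subject to being $1$ modulo each prime factor of $r$. This shows that the image $\overline L$ of $L$ in $(\Z/p^2\Z)^d$ contains every vector congruent to $(1,\dots,1)$ modulo $p$. So $\overline L$ contains $(p\Z/p^2\Z)^d$ and needs $d$ generators.

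On the other hand, let $G$ be the quotient of $\Zp^d$ by the row span of $rT$. This finite abelian group is generated by $r-1$ elements, since $rb_{r-1}=1$ and $b_k=0$ for $k\geq r$. If $UT=TV$, right multiplication by $V$ is an endomorphism of $G$. If this endomorphism is zero, then $V=rYT$ with $Y$ triangular over $\Zp$, so the diagonal of $V$ vanishes modulo $p^2$. Thus $\overline L$ is a quotient of a subgroup of $\operatorname{End}(G)$, which embeds in $G^{r-1}$. Therefore $\overline L$ is generated by $(r-1)^2$ elements, and $d\leq(r-1)^2$.
\end{proof}

We have not determined $\varphi_r(n)$ in general when $r$ is not squarefree. By Theorem \ref{criterion}, it would be enough to describe the $p$-realisable vectors when $p^2\mid r$.

\end{document}
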